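\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Galton--Watson limits beyond finite variation]{Scaling limits of Galton--Watson processes in varying environments beyond finite variation}
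\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the convergence of rescaled multi-type Galton--Watson processes in varying environments. No moments are assumed, the drift may have infinite variation, and the limit may jump at fixed times. The criterion consists of the convergence of a product of truncated means and of sums of truncated variances, mutation rates and tails. We show that the limits are described by measure differential equations of Riccati type and determine all parameters that occur. As an application we identify the time scale on which a Galton--Watson process in an i.i.d.\ environment can have a non-trivial limit.
\end{abstract}

\maketitle

\section{Introduction}

The reproduction of a population rarely follows the same law in every generation. Seasons, fluctuating resources and occasional catastrophes all lead to Galton--Watson processes in varying environments, and the same processes appear when a random environment is fixed by conditioning. For large populations one wishes to replace them by their scaling limits.

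In a constant environment this passage to the limit is well understood. Lamperti \cite{Lam} identified the limits as the continuous-state branching processes, and Grimvall \cite{Gri} found necessary and sufficient conditions for convergence. Sufficient conditions for several types can be found in \cite{CPU}.

In a varying environment, to our knowledge, only sufficient conditions are available, and only for one type. Kurtz \cite{Kur} and Borovkov \cite{Bor} treat offspring laws with finite variance. Bansaye and Simatos \cite{BS} allow infinite variance, but require the accumulated drift to converge together with its total variation. Their limits were constructed directly in \cite{FL}, and obtained under a condition on generating functions in \cite{FLL}, again with a drift of finite variation. Related continuous-state processes are studied in \cite{GHP,LZ}, and annealed limits in i.i.d.\ environments in \cite{BCM}.

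In the introduction of \cite{BS} the authors point out that finite variation is intrinsic to their method, and they leave open the description of the limits without it. We solve this problem and prove the analogue of Grimvall's theorem, for any finite number of types. For one type, population scale $N$ and offspring numbers $\xi_r$, the criterion is the convergence of
\[
\prod_{r\le t}\E[\xi_r\wedge N],\qquad \frac1N\sum_{r\le t}\Var(\xi_r\wedge N),\qquad N\sum_{r\le t}\E\, g(\xi_r/N),
\]
where $g$ runs through the bounded continuous functions vanishing near zero; see Corollary~\ref{cor:one}. Necessity is proved for Skorokhod convergence to a finite, non-degenerate limit. Sufficiency also covers limits which either explode or pass through a bottleneck.

The method comes from the theory of affine processes without stochastic continuity of Keller-Ressel, Schmidt and Wardenga \cite{KSW}. There the exponents of an affine semimartingale are recovered from a single law by inverting a matrix of independent copies of the process (see also \cite{KST}). They are then shown to solve Riccati equations driven by a deterministic clock, which may jump and which is derived from the process. Each rescaled Galton--Watson process is affine with a purely atomic clock, and we carry out both steps uniformly along the sequence. The main new estimate is that convergence forces the clocks to be bounded, provided that the diagonal drift is left out of them. This drift is treated multiplicatively, in the spirit of the changes of scale in \cite{Kur,FL}.

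The paper is organized as follows. Section~\ref{sec:pre} introduces the model and its \emph{characteristics}. In Section~\ref{sec:char} we define \emph{admissible parameter sets}, state the main result, Theorem~\ref{thm:main}, and prove its analytic part. Section~\ref{sec:law} deals with convergence in law and completes the proof. Section~\ref{sec:ex} shows that every admissible parameter set occurs, and Section~\ref{sec:app} contains examples and the application to random environments. The stability of the Riccati equations is proved in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Rescaled Galton--Watson processes}
Let $D=\R_{\ge0}^d$ and $D^\circ=(0,\infty)^d$. We write $e_i$ for the unit vectors, $\one$ for their sum and $|\cdot|$ for the maximum norm. Products and inequalities of vectors are coordinatewise. We set $h(y)=y\wedge1$ and denote by $\cG$ the bounded continuous functions on $D$ that vanish near $0$. The letter $K$ stands for constants independent of $n$.

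For each $n$ fix integers $N_i=N_i^n$, $i=1,\dots,d$, which tend to infinity with $n$. Fix also a set $\cT^n\subset(0,\infty)$ of \emph{generation times} with finitely many points in each bounded interval. At $r\in\cT^n$ every individual of type $i$ is replaced, independently of everything else, by a copy of an $\N_0^d$-valued random vector $\xi^n_{r,i}$. The $i$-th coordinate of the c\`adl\`ag process $X^n$ is the number of individuals of type $i$ divided by $N_i$. We put $Y^n_{r,i}=(\xi^n_{r,ij}/N_j)_{j\le d}$.

An \emph{interval} is a bounded subinterval of $(0,\infty)$, possibly empty or a point. Sums and products over $r\in I$ run through $I\cap\cT^n$. The \emph{cumulant} $\psi^n_I\colon D\to D$ is the composition $\psi^n_{r_1}\circ\dots\circ\psi^n_{r_k}$ over the generation times $r_1<\dots<r_k$ in $I$, where
\[
\psi^n_{r,i}(\la)=-N_i\log\E\, e^{-\scal{\la}{Y^n_{r,i}}}.
\]
With $\psi^n_{s,t}=\psi^n_{(s,t]}$ we have the affine property
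\begin{equation}\label{eq:affine}
\E\big[e^{-\scal{\la}{X^n_t}}\,\big|\,X^n_r,\ r\le s\big]=e^{-\scal{\psi^n_{s,t}(\la)}{X^n_s}},\qquad \la\in D.
\end{equation}

\begin{definition}\label{def:char}
Let $m^n_{r,ij}=N_i\E\, h(Y^n_{r,ij})$ and $\sigma^n_{r,i}=N_i\Var h(Y^n_{r,ii})$. The \emph{characteristics} of $X^n$ are the interval functions
\begin{align*}
P^n_i(I)&=\prod_{r\in I}m^n_{r,ii}, & B^n_{ij}(I)&=\sum_{r\in I}m^n_{r,ij}\quad(j\ne i),\\
C^n_i(I)&=\sum_{r\in I}\sigma^n_{r,i}, & \nu^n_i(I,g)&=\sum_{r\in I}N_i\E\, g(Y^n_{r,i})\quad(g\in\cG).
\end{align*}
The \emph{clock} of $X^n$ is the measure $A^n=\sum_i\big(C^n_i+\sum_{j\ne i}B^n_{ij}\big)$.
\end{definition}

We also regard $\nu^n_i$ as a measure in $(r,y)$. Note that $\sigma^n_{r,i}\le m^n_{r,ii}$.

Interval functions \emph{converge uniformly} if, for every $T$, they converge uniformly in $I\subset(0,T]$. To check the Cauchy property it suffices to consider intervals $(s,t]$, since for given $n,n'$ any interval can be replaced by such an interval with the same generation times. A \emph{negligible time change} replaces $\cT^n$ by $\ell_n(\cT^n)$, where the $\ell_n$ are deterministic increasing homeomorphisms of $\R_{\ge0}$ tending uniformly to the identity. It has no effect on convergence in law, which for processes always refers to the Skorokhod $J_1$ topology.

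The following condition will be used only to deduce the criterion from convergence in law. We set $X_{0-}=X_0$.

\begin{condition}\label{cond:supp}
A c\`adl\`ag process $X$ in $D$ satisfies the \emph{support condition} if, for each $t\ge0$, neither $X_t$ nor $X_{t-}$ is concentrated on a union of two proper linear subspaces of $\R^d$.
\end{condition}

\begin{remark}
For $d=1$ this says that $X_t$ and $X_{t-}$ do not vanish almost surely. The condition takes the place of the support condition of \cite{KSW}. For $d\ge2$ it requires a random initial state. If it holds only for $t>0$, one can apply our results after shifting time by any $s>0$ that is not a fixed time of discontinuity.
\end{remark}

\subsection{First results on the cumulants}
A \emph{partition} divides $(0,T]$ into finitely many \emph{cells}, each of which is a point or an open interval.

\begin{lemma}\label{lem:part}
Suppose that $f^n$ converges uniformly and that $f^n(I)=f_0$ whenever $I\cap\cT^n=\emptyset$. For all $T,\eps>0$ there is a partition such that $|f^n(I)-f_0|\le\eps$ for all large $n$ and all $I$ contained in an open cell.
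\end{lemma}

\begin{proof}
Choose $n_0$ with $|f^n-f^{n_0}|\le\eps$ on $(0,T]$ for $n\ge n_0$, and cut at the points of $\cT^{n_0}$.
\end{proof}

The same proof applies uniformly in an additional parameter $\la$. We now separate the diagonal drift from the rest by setting
\[
R^n_{r,i}(\la)=\psi^n_{r,i}(\la)-m^n_{r,ii}\la_i,\qquad R^n(I,\la)=\sum_{r\in I}R^n_r(\la).
\]

\begin{lemma}\label{lem:flow}
Each $\psi^n_{I,i}$ is continuous, non-decreasing and concave, and vanishes at $0$. Moreover,
\begin{gather}
(1\wedge\min_j\la_j)\,\psi^n_I(\one)\le\psi^n_I(\la)\le(1\vee|\la|)\,\psi^n_I(\one),\label{eq:hom}\\
\psi^n_{r,i}(\la)\ge N_i\E\big[1-e^{-\scal\la{Y^n_{r,i}}}\big]\ge(1-e^{-\la_j})\,m^n_{r,ij},\label{eq:low}\\
\psi^n_{s,t}(\la)=P^n((s,t])\la+\sum_{r\in(s,t]}P^n((s,r))\,R^n_r\big(\psi^n_{r,t}(\la)\big).\label{eq:ricn}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:affine} with initial state $e_i$, the function $e^{-\psi^n_{I,i}}$ is a Laplace transform. This gives the first claim and \eqref{eq:hom}. For \eqref{eq:low} use $-\log x\ge1-x$ and the concavity of $y\mapsto1-e^{-\la_jy}$. Equation \eqref{eq:ricn} follows by iterating the definition of $R^n_r$.
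\end{proof}

\begin{lemma}\label{lem:est}
Fix $L\ge1$ and write $\delta=A^n(\{r\})$. Suppose that all entries of $m^n_r$ are at most $L$ and that $\min_iN_i\ge N_0(d,L)$. Then for $\la,\la'\in[0,L]^d$ and $M\ge1$, with $K=K(d,L)$,
\begin{align}
|R^n_{r,i}(\la)|&\le K\delta,\label{eq:bd}\\
|R^n_{r,i}(\la)-R^n_{r,i}(\la')|&\le KM|\la-\la'|\delta+K\nu^n_i(\{r\},|y|>M),\label{eq:mod}\\
R^n_{r,i}(\la)&\ge\int_{|y|>1}(1-e^{-\scal\la y})\,\nu^n_i(\{r\},dy)-K|\la|\delta.\label{eq:tail}
\end{align}
If in addition $\la$ lies in a compact set $\Lambda\subset D^\circ$, then
\begin{equation}\label{eq:lip}
|R^n_{r,i}(\la)-R^n_{r,i}(\la')|\le K(d,L,\Lambda)\,|\la-\la'|\,\delta.
\end{equation}
\end{lemma}

\begin{proof}
For $y\in D$ and $\theta\in[0,\frac12]$ put
\begin{align*}
k_\la(y,\theta)&=1-e^{-\scal\la y+\la_i\theta}-\la_i(h(y_i)-\theta),\\
\varrho(y,\theta)&=(h(y_i)-\theta)^2+\sum_{j\ne i}h(y_j).
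\end{align*}
With $Y=Y^n_{r,i}$ and $\theta=m^n_{r,ii}/N_i=\E\, h(Y_i)$ we have
\begin{equation}\label{eq:log}
R^n_{r,i}(\la)=-N_i\log\big(1-\E\, k_\la(Y,\theta)\big),\qquad N_i\E\,\varrho(Y,\theta)\le\delta\le d^2L.
\end{equation}
Let $z=y-\theta e_i$. If $|y|\le1$, then $\partial_{\la_i}k_\la=z_i(e^{-\scal\la z}-1)$ and $\partial_{\la_j}k_\la=y_je^{-\scal\la z}$ for $j\ne i$. Hence $|\nabla_\la k_\la|\le K\varrho$ and, as $k_0=0$, $|k_\la|\le K|\la|\varrho$. If $|y|>1$, then $\varrho\ge\frac14$ and
\[
|k_\la|\le K,\qquad|\nabla_\la k_\la|\le K(1+|y|e^{-\scal\la y}),\qquad k_\la\ge1-e^{-\scal\la y}-K|\la|.
\]
In particular $|\E\, k_\la|\le K\delta/N_i\le\frac12$. On $[-\frac12,\frac12]$ the function $-\log(1-x)$ is $2$-Lipschitz and at least $x$, so \eqref{eq:bd}--\eqref{eq:tail} follow. Finally, $|y|e^{-\scal\la y}$ is bounded for $\la$ in a neighborhood of $\Lambda$. This gives \eqref{eq:lip} when $|\la-\la'|$ is small, and \eqref{eq:bd} gives it otherwise.
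\end{proof}

\begin{lemma}\label{lem:sum}
Suppose that $A^n((0,T])$ and the matrices $m^n_r$, $r\le T$, are bounded uniformly in $n$.
\begin{enumerate}[(i)]
\item For $\la\in D$ and $\eta\in(0,\frac12)$ there is $g\in\cG$ such that, with $K$ independent of $\eta$,
\[
\limsup_n\sup_{I\subset(0,T]}\Big|R^n_i(I,\la)-\sum_{j\ne i}\la_jB^n_{ij}(I)+\tfrac12\la_i^2C^n_i(I)-\nu^n_i(I,g)\Big|\le K\eta.
\]
\item Let $I_n\subset(0,T]$. Suppose that $B^n_{ij}(I_n)\to B_j$, $C^n_i(I_n)\to C$ and $\nu^n_i(I_n,g)\to\int g\,d\nu$ for all $g\in\cG$, where $\nu$ is a measure on $D\setminus\{0\}$. Then $b_j=B_j-\int h(y_j)d\nu$ and $c=C-\int h(y_i)^2d\nu$ are non-negative, and
\[
R^n_i(I_n,\la)\to\sum_{j\ne i}b_j\la_j-\tfrac12c\la_i^2+\int\big(1-e^{-\scal\la y}-\la_ih(y_i)\big)\nu(dy).
\]
The values of this limit on $D^\circ$ determine $(b,c,\nu)$, even if they are known only up to a multiple of $\la_i$.
\end{enumerate}
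\end{lemma}

\begin{proof}
The centerings $\theta$ in \eqref{eq:log} tend to $0$ uniformly. Since $\varrho\ge\eta^2/4$ for $|y|>\eta$ and $\theta\le\eta/2$, we have for large $n$
\begin{equation}\label{eq:cheb}
\nu^n_i(I,|y|>\eta)\le4\eta^{-2}A^n(I).
\end{equation}
Put $f(y,\theta)=k_\la(y,\theta)-\sum_{j\ne i}\la_jh(y_j)+\frac12\la_i^2(h(y_i)-\theta)^2$. By \eqref{eq:log}, the first three terms in (i) add up to $\sum_{r\in I}N_i\E f(Y,\theta)+O(1/N_i)$. Taylor's formula gives $|f|\le K(|y|+\theta)\varrho$ for $|y|\le1$, and $f(\cdot,\theta)\to f(\cdot,0)$ uniformly as $\theta\to0$. Let $\chi_\eta\colon D\to[0,1]$ be continuous, equal to $0$ for $|y|\le\eta$ and to $1$ for $|y|\ge2\eta$. By \eqref{eq:cheb}, (i) holds with $g=\chi_\eta f(\cdot,0)$.

Testing with $\chi_\eta h(y_j)$ and $\chi_\eta h(y_i)^2$ shows that $b_j,c\ge0$. The limit in (ii) follows from (i) by letting $\eta\to0$, because $|f(\cdot,0)|\le K\varrho(\cdot,0)$. Its third derivative in $\la_j$ is the Laplace transform of $y_j^3\nu(dy)$. These derivatives determine $\nu$, and the remaining polynomial determines $b$ and $c$.
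\end{proof}

\section{The characterization of scaling limits}\label{sec:char}

We first describe the possible limits of the characteristics.

\begin{definition}\label{def:adm}
An \emph{admissible parameter set} $(P,b,c,\nu)$ consists of interval functions $P_i\ge0$, measures $b_{ij}$ ($j\ne i$) and $c_i$ on $(0,\infty)$, and measures $\nu_i$ on $(0,\infty)\times(D\setminus\{0\})$, such that:
\begin{enumerate}[(i)]
\item $P_i(I\cup J)=P_i(I)P_i(J)$ for disjoint adjacent intervals, and for all $T,\eps>0$ there is a partition with $|P_i(I)-1|\le\eps$ for all $I$ in an open cell;
\item for every interval $I$ the following quantities are finite:
\[
B_{ij}(I)=b_{ij}(I)+\int h(y_j)\nu_i(I,dy),\quad C_i(I)=c_i(I)+\int h(y_i)^2\nu_i(I,dy);
\]
\item $c_i(\{r\})=0$ and $\int h(y_i)\nu_i(\{r\},dy)\le P_i(\{r\})$ for every $r$.
\end{enumerate}
Its \emph{characteristics} are $(P,B,C,\nu)$, and its \emph{clock} is $A=\sum_i(C_i+\sum_{j\ne i}B_{ij})$. A time $r$ is a \emph{bottleneck} if $P_i(\{r\})+\sum_{j\ne i}B_{ij}(\{r\})=0$ for some $i$.
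\end{definition}

Condition (i) allows $P_i((s,t])=e^{\zeta_i(t)-\zeta_i(s)}$ for an arbitrary c\`adl\`ag function $\zeta_i$. All other parameters are dominated by the clock. We write $b_{ij}=\beta_{ij}\,dA$, $c_i=\alpha_i\,dA$ and $\nu_i(dr,dy)=\mu_i(r,dy)A(dr)$, and define
\[
R_i(r,\la)=\sum_{j\ne i}\beta_{ij}(r)\la_j-\tfrac12\alpha_i(r)\la_i^2+\int\big(1-e^{-\scal\la y}-\la_ih(y_i)\big)\mu_i(r,dy).
\]
We choose the densities so that $\alpha_i+\sum_{j\ne i}\beta_{ij}+\int\varrho(y,0)\mu_i(\cdot,dy)\le1$ everywhere. The bounds on $k_\la(y,0)$ then show that $R(r,\cdot)$ is continuous and satisfies \eqref{eq:bd}, \eqref{eq:mod} and \eqref{eq:lip}, with $1$ and $\mu_i(r,\cdot)$ in place of $\delta$ and $\nu^n_i(\{r\},\cdot)$.

The \emph{measure Riccati equation} with terminal value $\la\in D$ is
\begin{equation}\label{eq:ric}
w(s)=P((s,t])\la+\int_{(s,t]}P((s,r))\,R(r,w(r))\,A(dr),\qquad s\in[s_0,t].
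\end{equation}
Solutions are bounded, measurable and $D$-valued. A solution is \emph{interior} if it stays in a compact subset of $D^\circ$.

\begin{definition}
An admissible parameter set is \emph{conservative} if for all $T,\eta>0$ there is $\eps>0$ such that every interior solution with $t\le T$ and $|\la|\le\eps$ is bounded by $\eta$.
\end{definition}

\begin{remark}\label{rem:cons}
This is the usual non-explosion condition $\psi_{s,t}(0+)=0$, stated in terms of the parameters. It holds, for instance, if $\int_{|y|>1}|y|\,\nu_i((0,T],dy)<\infty$ for all $i$ and $T$. Indeed, $R_i(r,\la)$ is then at most $|\la|$ times a locally $A$-integrable function, and Lemma~\ref{lem:gron}(i) applies.
\end{remark}

\begin{lemma}\label{lem:adm}
If the characteristics of $X^n$ converge uniformly, then their limits are the characteristics of an admissible parameter set, and for all $i$ and $T$
\begin{equation}\label{eq:tight}
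\lim_{M\to\infty}\limsup_n\nu^n_i((0,T],|y|>M)=0.
\end{equation}
\end{lemma}

\begin{proof}
The clocks and the matrices $m^n_r$ are bounded on $(0,T]$, so Lemma~\ref{lem:sum} applies. Finite measures on $D$ whose integrals converge for every bounded continuous function converge weakly \cite[Thm.~8.7.1]{Bog}, and are therefore tight. Applied to $\chi_\eta(y)\nu^n_i((0,T],dy)$, this gives \eqref{eq:tight}.

A uniform limit of measures on intervals is a measure. We take for $\nu_i$ a vague limit point of $\nu^n_i$, which by \eqref{eq:tight} represents the limits for all $g\in\cG$. Now (i) follows from Lemma~\ref{lem:part} and (ii) from Lemma~\ref{lem:sum}(ii). For (iii), test $\nu^n_i(\{r\},\cdot)$ with $\chi_\eta h(y_i)$ and $\chi_\eta h(y_i)^2$, use $N_i\E[h(Y_i)^2;|Y|\le2\eta]\le2\eta\, m^n_{r,ii}$, and let $\eta\to0$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
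The following statements are equivalent.
\begin{enumerate}[(a)]
\item The cumulants $\psi^n_I(\la)$ converge uniformly, locally uniformly in $\la\in D$.
\item The characteristics converge uniformly, and the limiting parameter set is conservative.
\end{enumerate}
If they hold, then the limit $s\mapsto\psi_{s,t}(\la)$ solves \eqref{eq:ric} for all $t$ and $\la\in D$. Moreover, whenever $X^n_0$ converges in law, $X^n$ converges in law to a $D$-valued Markov process that satisfies \eqref{eq:affine} with cumulants $\psi$.

Conversely, suppose that for one choice of initial laws $X^n$ converges in law to a process satisfying Condition~\ref{cond:supp}. Then (a) and (b) hold after a negligible time change.

Finally, suppose that the characteristics converge uniformly to a limit without bottlenecks, which need not be conservative. Then (a) holds with $D^\circ$ in place of $D$. If $X_0^n$ converges in law, then $X^n$ converges in law as a process in the one-point compactification $D\cup\{\infty\}$.
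\end{theorem}

\begin{corollary}\label{cor:one}
Let $d=1$ and $X^n_0\to x\in(0,\infty)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X^n$ converges in law to a finite process with $\PP(X_t>0)>0$ and $\PP(X_{t-}>0)>0$ for all $t$.
\item After a negligible time change, the functions
\[
\sum_{r\le t}\log\E[\xi^n_r\wedge N],\qquad\frac1N\sum_{r\le t}\Var(\xi^n_r\wedge N),\qquad N\sum_{r\le t}\E\, g(\xi^n_r/N),
\]
$g\in\cG$, converge locally uniformly in $t$ to finite limits, and the limiting parameter set is conservative.
\end{enumerate}
\end{corollary}

\begin{remark}
The drift in \cite{BS} is a sum of truncated means of $\xi^n_r-1$. Here it is replaced by a product, and nothing is assumed about its variation. Example~\ref{ex:prod} shows that the convergence of the sum and of the product are unrelated in general. If $P$ has finite variation, integration by parts turns \eqref{eq:ric} into an equation of the type considered in \cite{BS,FL,KSW}. When explosion and bottlenecks are both present, the characteristics no longer determine the limit, as is shown by an example in \cite{BS}.
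\end{remark}

The next lemma is the source of all compactness below. It uses a Markov chain on the set of types, and is related to Goodman's intrinsic time for inhomogeneous chains \cite{Goo}.

\begin{lemma}\label{lem:clock}
There are $\eps_0,K,N_0>0$, depending only on $d$ and with $K\eps_0\le\frac12$, for which the following holds. Let $\min_iN_i\ge N_0$ and $\eps\le\eps_0$. If
\[
|\psi^n_J(\la)-\la|\le\eps\quad\text{for all intervals }J\subset I\text{ and }\la\in[0,3]^d,
\]
then $A^n(I)\le K\eps$, and $|P^n(J)-\one|\le K\eps$ for all $J\subset I$.
\end{lemma}

\begin{proof}
Assume $\eps\le\frac1{16}$. Let $u^1,\dots,u^q$ be the one-step cumulants in $I$, in chronological order. Put $u^{k,l}=u^{k+1}\circ\dots\circ u^l$ and $w^k=u^{k,q}(\one)$, so that $|w^k-\one|\le\eps$. Define
\[
Q^{k,l}_{ij}=\frac{w^l_j}{w^k_i}\,\partial_ju^{k,l}_i(w^l),\qquad0\le k\le l\le q.
\]
These matrices are non-negative. They are substochastic by concavity, and the chain rule gives $Q^{k,l}=Q^{k,k+1}\cdots Q^{l-1,l}$. Concavity also yields
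\[
\partial_iu_i^{k,l}(w^l)\ge u^{k,l}_i(w^l+e_i)-u^{k,l}_i(w^l)\ge1-2\eps.
\]
Hence all diagonal entries are at least $1-4\eps$, and all others are at most $4\eps$.

Start the killed Markov chain with these transition matrices at $i$, and let $\pi=\prod_kQ^{k-1,k}_{ii}$ be the probability that it never leaves $i$. Decomposing at the first exit gives $1-4\eps\le Q^{0,q}_{ii}\le\pi+4\eps$. Thus $\sum_k(1-Q^{k-1,k}_{ii})\le-\log\pi\le16\eps$, and so
\begin{equation}\label{eq:kappa}
\sum_{k=1}^q\kappa_k\le32\eps,\qquad\text{where }\kappa_k=u^k_i(w^k)-w^k_i\,\partial_iu^k_i(w^k).
\end{equation}

We show that $\kappa_k$ controls the contribution of type $i$ to the clock at step $k$. We drop the index $k$ and note that $w\in[\frac12,2]^d$. Concavity in the $i$-th coordinate and \eqref{eq:low} give, for $j\ne i$,
\[
\kappa\ge u_i(w-w_ie_i)\ge u_i(e_j/2)\ge m_{ij}/3.
\]
With $F=e^{-\scal wY/2}$, concavity along the ray through $w$ gives
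\[
\kappa\ge u_i(w)-\scal w{\nabla u_i(w)}\ge2u_i(w/2)-u_i(w)=N_i\log\frac{\E F^2}{(\E F)^2}\ge N_i\Var F.
\]
Let $F_0=e^{-w_iY_i/2}$. Then $(F_0-F)^2\le\sum_{j\ne i}h(Y_j)$, and $h(Y_i)$ is a $4e$-Lipschitz function of $F_0$. Therefore
\[
\sigma_i\le KN_i\Var F_0\le2K\Big(\kappa+\sum_{j\ne i}m_{ij}\Big).
\]
Together with \eqref{eq:kappa} this proves $A^n(I)\le K\eps$.

By \eqref{eq:low} the entries of $m^n_r$, $r\in I$, are at most $2$. So \eqref{eq:ricn} with $\la=\one$ and \eqref{eq:bd} give $|P^n(J)-\one|\le\eps+K\eps\max_{J'\subset I}|P^n(J')|$. For small $\eps$ the maximum is thus at most $2$, and the second claim follows.
\end{proof}

\begin{proposition}\label{prop:ab}
Statement (a) implies (b), and the limit $\psi$ solves \eqref{eq:ric}.
\end{proposition}

\begin{proof}
Fix $T$. The proof has four steps.

First, we obtain bounds. By \eqref{eq:low} the matrices $m^n_r$, $r\le T$, are bounded, and hence so are the atoms of $A^n$. Given $L\ge3$ and $\eps\le\eps_0$, Lemmas~\ref{lem:part} and \ref{lem:clock} provide a partition $\Pi_\eps$ such that
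\begin{equation}\label{eq:cells}
|\psi^n_I(\la)-\la|\le\eps,\qquad A^n(I)\le K\eps,\qquad|P^n(I)-\one|\le K\eps
\end{equation}
for large $n$, $|\la|\le L$ and $I$ in an open cell. Taking $\eps=\eps_0$ we see that $A^n$ and $P^n$ are bounded on $(0,T]$, uniformly in $n$.

Second, we prove \eqref{eq:tight}. For fixed $n$ there are only finitely many maps $\psi^n_I$ with $I\subset(0,T]$. Thus (a) implies that
\[
\omega(a):=\sup_{n}\sup_{I\subset(0,T]}|\psi^n_I(a\one)|\to0\qquad\text{as }a\downarrow0.
\]
Let $J$ be an open cell of $\Pi_{\eps_0}$ and $a\le1$. For $I\subset J$ the coordinates of $P^n(I)$ lie in $[\frac12,2]$, and by \eqref{eq:hom} those of $\psi^n_I(a\one)$ lie in $[a/2,\omega(a)]$. Inserting \eqref{eq:tail} into \eqref{eq:ricn} gives
\[
\omega(a)\ge\tfrac12(1-e^{-1})\,\nu^n_i(J,|y|>2/a)-K\omega(a)A^n(J).
\]
For a point, \eqref{eq:low} gives $\omega(a)\ge(1-e^{-1})\nu^n_i(\{r\},|y|>1/a)$. Summing over the cells proves \eqref{eq:tight}.

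Third, we show that the characteristics converge. Fix $\la\in D^\circ$ and take $L\ge|\la|$. From \eqref{eq:ricn}, \eqref{eq:cells}, \eqref{eq:bd} and \eqref{eq:lip} we get, for $I$ in any cell of $\Pi_\eps$,
\begin{equation}\label{eq:euler}
\psi^n_I(\la)=P^n(I)\la+R^n(I,\la)+O\big(\eps A^n(I)\big),
\end{equation}
with a constant independent of $\eps$. For points there is no error term. Eliminating $P^n$ and summing, we find for every $I\subset(0,T]$
\[
R^n_i(I,\la)-\la_iR^n_i(I,\one)=\sum_{J\in\Pi_\eps}\big(\psi^n_{I\cap J,i}(\la)-\la_i\psi^n_{I\cap J,i}(\one)\big)+O(\eps).
\]
By (a), the left side is therefore uniformly Cauchy.

Suppose that one of $B^n_{ij}$, $C^n_i$, $\nu^n_i(\cdot,g)$ is not uniformly Cauchy. Then its values at some intervals $I_p$ stay apart along two sequences $n_p,n'_p\to\infty$. By the first step, \eqref{eq:cheb} and \eqref{eq:tight}, we may assume that the hypothesis of Lemma~\ref{lem:sum}(ii) holds along both sequences. The two limit functions differ by a multiple of $\la_i$. Hence their triplets agree, a contradiction.

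By Lemma~\ref{lem:sum}(i), $R^n(\cdot,\one)$ is now uniformly Cauchy as well. Since the $P^n$ are bounded and multiplicative,
\[
|P^n(I)-P^{n'}(I)|\le K\sum_{J\in\Pi_\eps}|P^n(I\cap J)-P^{n'}(I\cap J)|.
\]
By \eqref{eq:euler} with $\la=\one$, the right side is at most $K\eps+o(1)$ as $n,n'\to\infty$, uniformly in $I$. Thus $P^n$ converges uniformly.

Finally, $\psi$ solves \eqref{eq:ric} by Proposition~\ref{prop:stab}(iii). By Lemma~\ref{lem:gron}(ii), any interior solution coincides with $\psi_{\cdot,t}(\la)$ and is thus bounded by $\omega(|\la|)$. So the parameter set is conservative.
\end{proof}

\begin{proposition}\label{prop:ba}
Statement (b) implies (a). If the characteristics converge uniformly to a limit without bottlenecks, then (a) holds on $D^\circ$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the partition of Proposition~\ref{prop:stab}(ii), and assume (b). Within an open cell, $\psi_{\cdot,t}(a\one)$ is an interior solution of \eqref{eq:ric}. Hence it tends to $0$ as $a\downarrow0$, uniformly in both time arguments. Since $e^{-\psi^n_{I,i}}$ is the Laplace transform of a probability measure,
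\[
0\le e^{-\psi^n_{I,i}(\la)}-e^{-\psi^n_{I,i}(\la+a\one)}\le\psi^n_{I,i}(a\one),\qquad\la\in D.
\]
As the cumulants are locally bounded, their convergence on open cells extends from compact subsets of $D^\circ$ to compact subsets of $D$. Every $\psi^n_I$ is the composition of the maps $\psi^n_{I\cap J}$, $J\in\Pi$. Their limits are equicontinuous, being uniform limits of finite families of continuous maps. This proves (a).

In the absence of bottlenecks, \eqref{eq:low} and \eqref{eq:hom} show that, for large $n$, all factors map a given compact subset of $D^\circ$ into a fixed compact subset of $D^\circ$. We can then compose directly.
\end{proof}

\section{Convergence in law and independent copies}\label{sec:law}

Tightness in the presence of fixed times of discontinuity is treated in \cite{BKS} by means of a dominating increasing function. Since $P$ need not have finite variation, we give a direct argument.

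\begin{proposition}\label{prop:law}
Let $X^n_0$ converge in law. Under either hypothesis of Proposition~\ref{prop:ba}, $X^n$ converges in law in $D\cup\{\infty\}$ to a Markov process with cumulants $\psi$. Under (b) the convergence takes place in $D$.
\end{proposition}

\begin{proof}
The finite-dimensional distributions converge by iteration of \eqref{eq:affine}. As $\psi_{s,t}$ is right-continuous in $s$ and $t$, they identify every limit point. It remains to prove tightness.

Choose a basis $\la^1,\dots,\la^d\in D^\circ$ of $\R^d$ and metrize $D\cup\{\infty\}$ by
\[
\dist(x,y)=\max_k|e^{-\scal{\la^k}x}-e^{-\scal{\la^k}y}|.
\]
Given $X^n_s=x$, the mean of $(e^{-\scal\la{X^n_t}}-e^{-\scal\la x})^2$ is
\[
e^{-\scal{\psi^n_{s,t}(2\la)}x}-2e^{-\scal{\la+\psi^n_{s,t}(\la)}x}+e^{-2\scal\la x}.
\]
For $\la\in D^\circ$ this is small, uniformly in $x$, when $\psi^n_{s,t}$ is close to the identity. Fix $T,\eps>0$. By Proposition~\ref{prop:stab}(i) and Ottaviani's inequality, for each $\eta>0$ there is a partition $\Pi(\eta)$ such that for large $n$, every open cell $(\tau,\tau')$ and every $s\in[\tau,\tau')$,
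\begin{equation}\label{eq:ott}
\sup_x\PP\Big(\sup_{s\le t<\tau'}\dist(X^n_t,x)>\eps\,\Big|\,X^n_s=x\Big)\le\eta.
\end{equation}

Let $S_0=0$ and $S_{k+1}=\inf\{t>S_k:\dist(X^n_t,X^n_{S_k})>\eps\}$. By \eqref{eq:ott} for $\Pi(\frac12)$ and the strong Markov property, the expected number of $S_k<T$ is at most a constant $K$. Hence, with probability at least $1-K\eta$, every interval $[\tau,\tau')$ of $\Pi(\eta)$ contains at most one $S_k$.

Next apply \eqref{eq:ott} to $\Pi(\eta')$ with $\eta'$ sufficiently small, and let $\delta$ be smaller than all gaps of the common refinement of $\Pi(\eta)$ and $\Pi(\eta')$. With probability at least $1-\eta$, the process oscillates by at most $2\eps$ on all the intervals $[\tau,\tau+\delta]$ and $[\tau'-\delta,\tau')$, where $(\tau,\tau')\in\Pi(\eta)$.

On the intersection of both events, cut $[0,T)$ at the endpoints of the cells of $\Pi(\eta)$ and at those $S_k$ which are further than $\delta$ from them. The pieces are longer than $\delta$, and the oscillation on each is at most $4\eps$. Tightness in $D\cup\{\infty\}$ follows from the usual modulus criterion \cite[Cor.~3.7.4]{EK}.

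Under (b) we also have compact containment in $D$. Let $(\tau,\tau')$ be an open cell of the partition in Proposition~\ref{prop:stab}(ii), and let $a\le1$. The non-negative martingale $1-\E[e^{-a\scal\one{X^n_{\tau'-}}}\mid X^n_s,\ s\le t]$ exceeds $\frac12$ whenever $t\in[\tau,\tau')$ and $|X^n_t|>2/a$. Doob's inequality gives
\[
\PP\Big(\sup_{\tau\le t<\tau'}|X^n_t|>2/a\Big)\le2\,\E\big[1-e^{-\scal{\psi^n_{(0,\tau')}(a\one)}{X^n_0}}\big].
\]
By (a), the right side tends to $0$ with $a$, uniformly in $n$.
\end{proof}

For the converse we must recover the cumulants from a single sequence of laws. The next lemma is an asymptotic version of the inversion argument of \cite{KSW}.

\begin{lemma}\label{lem:inv}
Let $r_n\le s_n\le t_n$ be deterministic. Suppose that $(X^n_{r_n},X^n_{s_n},X^n_{t_n})$ converges in law to $(U,V,W)$, where $U$ is not concentrated on a proper linear subspace. Then
\[
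\gamma^n(\la,\la')=\psi^n_{r_n,s_n}\big(\la+\psi^n_{s_n,t_n}(\la')\big)
\]
converges locally uniformly on $D^2$ to the unique function $\gamma$ with
\begin{equation}\label{eq:cond}
\E\big[e^{-\scal\la V-\scal{\la'}W}\,\big|\,U\big]=e^{-\scal{\gamma(\la,\la')}U}.
\end{equation}
For each $x\in D$, $e^{-\scal\gamma x}$ is the Laplace transform of an infinitely divisible law on $D^2$.
\end{lemma}

\begin{proof}
Let $(\la_n,\la'_n)\to(\la,\la')$ and put
\[
z_n=\gamma^n(\la_n,\la_n'),\qquad F_n=e^{-\scal{\la_n}{X^n_{s_n}}-\scal{\la'_n}{X^n_{t_n}}}.
\]
The variable $M_n=\E[F_n\mid X^n_{r_n}]=e^{-\scal{z_n}{X^n_{r_n}}}$ satisfies $\PP(M_n<a^2)\le\PP(F_n<a)+a$. Thus $\scal{z_n}{X^n_{r_n}}$ is tight.

Let $\Theta_n$ and $\Theta$ be the matrices whose rows are $d$ independent copies of $X^n_{r_n}$ and of $U$. Then $\Theta_nz_n$ is tight and $\Theta_n\to\Theta$ in law. The support of $U$ contains a basis, so $\Theta$ is invertible with positive probability. For some $K$ and all large $n$, the events $\{\|\Theta_n^{-1}\|<K\}$ and $\{|\Theta_nz_n|\le K\}$ therefore intersect. As $z_n$ is deterministic, it is bounded.

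Every limit point $z$ of $(z_n)$ satisfies
\[
\E\big[f(U)e^{-\scal\la V-\scal{\la'}W}\big]=\E\big[f(U)e^{-\scal zU}\big]
\]
for bounded continuous $f$. This determines $\scal zU$, hence $\Theta z$, hence $z$. So $\gamma^n$ converges locally uniformly to a continuous function $\gamma$ satisfying \eqref{eq:cond}. Finally, $e^{-\gamma^n_i}$ is the Laplace transform of a sum of $N_i\to\infty$ i.i.d.\ vectors, and so its limit is infinitely divisible.
\end{proof}

We next show that a fixed discontinuity of the limit is produced by a single generation.

\begin{lemma}\label{lem:jump}
Suppose that $X^n\to X$ almost surely, that $X$ satisfies Condition~\ref{cond:supp} and that $\PP(X_s\ne X_{s-})>0$. There are deterministic $s_n\to s$ with the following property. For every deterministic $t_n\to s$, the variable $X^n_{t_n}$ tends in probability to $X_{s-}$ along those $n$ with $t_n<s_n$, and to $X_s$ along the others.
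\end{lemma}

\begin{proof}
We use the following pathwise facts \cite[Prop.~3.6.5]{EK}. If $t_n\to s$, all limit points of $X^n_{t_n}$ lie in $\{X_{s-},X_s\}$. Convergence to $X_s$ is inherited by later sequences of times tending to $s$, and convergence to $X_{s-}$ by earlier ones.

By a diagonal argument, choose deterministic $a_n<s<a'_n$ tending to $s$ such that $X^n_{a_n}\to X_{s-}$ and $X^n_{a'_n}\to X_s$ in probability. Let $t_n\in[a_n,a'_n]$, and let $(U,V,W)$ be a subsequential limit in law of $(X^n_{a_n},X^n_{t_n},X^n_{a'_n})$. Then $V\in\{U,W\}$ almost surely. We claim that
\begin{equation}\label{eq:dich}
\PP(V=U)=1\quad\text{or}\quad\PP(V=W)=1.
\end{equation}

By Lemma~\ref{lem:inv}, the law of $(V,W)$ given $U=x$ is infinitely divisible on $D^2$. Its support is therefore of the form $z+\Sigma$, where $\Sigma$ is an additive semigroup containing $0$ \cite[Thm.~24.5]{Sato}. For almost every $x$ this support lies in the union of $L_1=\{v=x\}$ and $L_2=\{v=w\}$. It then lies in one of the two. Otherwise there would be $y,y'\in\Sigma$ with $z+y\notin L_1$ and $z+y'\notin L_2$, and the two proper affine subspaces $\{(k,l)\in\R^2:z+ky+ly'\in L_j\}$ would cover $\N_0^2$.

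It follows that $U$ is concentrated on the union of the linear spaces
\begin{align*}
&\{x:\scal{\gamma(\la,0)-\la}x=0\text{ for all }\la\},\\
&\{x:\scal{\gamma(\la,\la')-\gamma(\la+\la',0)}x=0\text{ for all }\la,\la'\}.
\end{align*}
By Condition~\ref{cond:supp} one of them is $\R^d$. In view of \eqref{eq:cond}, this proves \eqref{eq:dich}.

Put $p=\E[1\wedge|X_s-X_{s-}|]>0$, and let $s_n$ be the first $t\in[a_n,a'_n]$ with $\E[1\wedge|X^n_t-X^n_{a_n}|]>p/2$. It exists for large $n$. For $t_n\in[a_n,s_n)$ the second alternative in \eqref{eq:dich} is impossible, so $X^n_{t_n}\to X_{s-}$. For $t_n=s_n$ the first one is impossible, so $X^n_{s_n}\to X_s$. The pathwise facts, applied along almost surely convergent subsequences, cover all earlier and all later times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Propositions~\ref{prop:ab}, \ref{prop:ba} and \ref{prop:law}, only the converse remains. By Skorokhod's representation theorem we may assume that $X^n\to X$ almost surely.

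Enumerate the fixed times of discontinuity of $X$ as $s^1,s^2,\dots$, and let $s^j_n\to s^j$ be given by Lemma~\ref{lem:jump}. Let $q_n\to\infty$ so slowly that, for $j\le q_n$, the $s^j_n$ are ordered like the $s^j$ and $|s^j_n-s^j|\le1/q_n$. Piecewise linear interpolation gives a negligible time change with $\ell_n(s^j_n)=s^j$ for $j\le q_n$. After this time change, for every $t$ and every $t_n\to t$, the variable $X^n_{t_n}$ tends in probability to $X_{t-}$ if $t_n<t$ and to $X_t$ if $t_n\ge t$. The same holds along subsequences.

If (a) failed, there would be $n_p,n'_p\to\infty$, bounded times $r_p\le t_p$ and bounded $\la_p$ for which $\psi^{n_p}_{r_p,t_p}(\la_p)$ and $\psi^{n'_p}_{r_p,t_p}(\la_p)$ stay apart. We may assume that $r_p$ and $t_p$ converge, each from a fixed side. Then $(X^{n_p}_{r_p},X^{n_p}_{t_p})$ and $(X^{n'_p}_{r_p},X^{n'_p}_{t_p})$ have the same limit, whose first component is some $X_r$ or $X_{r-}$. This contradicts Lemma~\ref{lem:inv}.
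\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
By Definition~\ref{def:adm}(i), the absence of bottlenecks means that $P$ is bounded away from $0$ on each $(0,T]$. Thus (ii) says that, after a negligible time change, (b) holds and there is no bottleneck. In that case $\psi_I(1)$ is bounded away from $0$ on each $(0,T]$, by the proof of Proposition~\ref{prop:ba}. Hence (i) follows from Theorem~\ref{thm:main}.

Conversely, (i) gives (b) after a negligible time change. At a bottleneck $r$, the bound \eqref{eq:bd} and $\sigma^n_r\le m^n_r$ would give $\psi_{\{r\}}=0$. Then $X_r=0$ almost surely, which is excluded.
\end{proof}

\section{Existence of approximating sequences}\label{sec:ex}

We show that Definition~\ref{def:adm} contains all restrictions on the parameters. For one type, a drift of finite variation and no bottlenecks, approximating sequences were constructed in \cite{FLL}.

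\begin{theorem}\label{thm:ex}
For every admissible parameter set and all scales $N^n_i\to\infty$ there are Galton--Watson processes whose characteristics converge uniformly to those of the parameter set. The limits $\psi$ in Theorem~\ref{thm:main}(a) correspond bijectively to the conservative admissible parameter sets.
\end{theorem}

\begin{proof}
Restricting each $\nu_i$ to $\{|y|>\eta\}$ preserves admissibility, and the resulting characteristics converge uniformly to the original ones as $\eta\to0$. So suppose first that the $\nu_i$ are carried by $\{|y|>\eta\}$. Fix $T$ and $\eps\le\frac12$. Choose a partition such that $A(I)$, $\nu_i(I,D\setminus\{0\})$ and $|P_i(I)-1|$ are at most $\eps$ for all $I$ in an open cell.

We place one generation in each cell $J$. For a parent of type $i$ let
\[
\pi=\nu_i(J,\cdot),\qquad a_j=b_{ij}(J)\ (j\ne i),\qquad a_i=P_i(J)-\int h(y_i)\,d\pi.
\]
We have $a_i\ge0$, by admissibility for points and by the choice of $\eps$ for open cells. Let $\|\pi\|$ be the total mass of $\pi$. With probability $\|\pi\|/N_i$ the offspring vector is $(\lfloor N_jy_j\rfloor)_j$, where $y$ has law $\pi/\|\pi\|$. Otherwise its $j$-th coordinate has mean $a_jN_j/N_i$ and takes only the two integer values nearest to this mean. As $n\to\infty$, this generation satisfies
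\[
m_{ij}\to a_j+\int h(y_j)\,d\pi,\qquad\sigma_i\to\int h(y_i)^2d\pi,\qquad N_i\E\, g(Y)\to\int g\,d\pi.
\]
In each open cell we add, for every $i$, another $\lfloor c_i(J)N_i\rfloor$ generations. In these, individuals of type $i$ have $0$ or $2$ children of their own type with equal probability, and all other individuals are unchanged. Each of them has $m=\mathrm{Id}$ and $\sigma_i=1/N_i$.

The characteristics of every cell now converge to the prescribed values. An interval meets at most two cells partially, so the asymptotic error on $(0,T]$ is uniformly $O(\eps)$. A diagonal argument in $\eta$, $T$ and $\eps$ proves the first claim. It involves only countably many $g$, because convergence for suitable cut-off functions and for a dense sequence of compactly supported functions implies convergence on all of $\cG$.

For the second claim, interlace two convergent sequences. By Theorem~\ref{thm:main}, their limiting cumulants agree if and only if their limiting parameter sets agree.
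\end{proof}

\section{Examples and applications}\label{sec:app}

\begin{example}
Let $d=1$, $c=0$ and $\nu(dr,dy)=y^{-1-\alpha}dy\,dr$ with $\alpha\in(1,2)$. Let $P((s,t])=e^{\zeta(t)-\zeta(s)}$ for a c\`adl\`ag function $\zeta$, for instance a path of a fractional Brownian motion. These parameters are admissible, and they are conservative by Remark~\ref{rem:cons}. The associated process is a scaling limit by Theorem~\ref{thm:ex}, and Corollary~\ref{cor:one} describes all sequences that converge to it. It combines infinite variance with a drift of infinite variation, so it is not covered by \cite{Kur,Bor,BS,FLL}.\hfill$\diamond$
\end{example}

The next example shows that the product in the criterion cannot be replaced by a sum.

\begin{example}\label{ex:prod}
Let $d=1$, and let generation $k$ take place at time $k/N$ with Poisson offspring of mean $a_k$. If $a_k=\exp((-1)^kN^{-1/4})$, then the three functions in Corollary~\ref{cor:one} tend to $0$, $t$ and $0$. The limit is Feller's diffusion, although $\sum_{k\le Nt}(a_k-1)$ diverges. If $a_k=1+(-1)^kN^{-1/4}$, then this sum tends to $0$, but so does $\prod_{k\le Nt}a_k$ for $t>0$. In this case there is no limit satisfying Condition~\ref{cond:supp}.\hfill$\diamond$
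\end{example}

\begin{example}
Some support condition is needed for the converse in Theorem~\ref{thm:main}. Let $d=2$ and $N_1=N_2=N$, and let the two types be exchanged at each time $k/N$. Started from $(1,1)$, the process $X^n$ is constant, while $B^n_{12}((0,1])\to\infty$.\hfill$\diamond$
\end{example}

\subsection{The time scale in a random environment}
Bansaye and Simatos \cite{BS} ask how the correct renormalization of time can be found for a given sequence of i.i.d.\ environments. Lemma~\ref{lem:clock} leads to an answer without any assumption on the offspring laws.

Let $d=1$, $X^n_0=1$ and $\cT^n=\{k/\Gamma_n:k\ge1\}$ with $\Gamma_n\to\infty$. For each $n$ let the offspring laws be random and i.i.d. Write $m$ and $\sigma$ for the now random quantities of Definition~\ref{def:char} in one generation, and set
\[
\zeta=\max(-1,\min(\log m,1)),\qquad\rho_n=\E[1\wedge\sigma]+\E[\zeta^2]+|\E\,\zeta|.
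\]

\begin{proposition}
If $X^n$ converges under the annealed law to a finite process which is not almost surely constant, then
\[
0<\liminf_n\Gamma_n\rho_n\le\limsup_n\Gamma_n\rho_n<\infty.
\]
\end{proposition}

\begin{proof}
Let $\eta$ be small. By tightness there is $t>0$ such that, for large $n$, the event $\{\sup_{s\le t}|X^n_s-1|>\eta\}$ has annealed probability at most $\eta/4$. Its quenched probability is then at most $\eta$ on a set $\Omega_n$ of environments with $\PP(\Omega_n)\ge\frac34$. On $\Omega_n$ we have $|\psi^n_{0,s}(\la)-\la|\le K\eta$ for $s\le t$ and $\la\le4$, with an absolute constant $K$.

For $r\le s\le t$ and $\la\le3$, the identity $\psi^n_{0,r}(\psi^n_{r,s}(\la))=\psi^n_{0,s}(\la)$ shows first that $\psi^n_{r,s}(\la)\le4$, and then that $|\psi^n_{r,s}(\la)-\la|\le2K\eta$. By Lemma~\ref{lem:clock} we conclude that on $\Omega_n$, with $q=\lfloor\Gamma_nt\rfloor$,
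\[
\sum_{k\le q}\sigma_k\le\tfrac12,\qquad\max_{l\le q}\Big|\sum_{k\le l}\zeta_k\Big|\le\tfrac12.
\]
The first bound gives $(\E e^{-\sigma})^q\ge\frac34e^{-1/2}$, so $q\,\E[1\wedge\sigma]$ is bounded. By Kolmogorov's converse inequality for bounded summands \cite[Thm.~5.3.2]{Chung}, the second bound has probability at most $36/(q\Var\zeta)$. So $q\Var\zeta$ is bounded, and Chebyshev's inequality then bounds $q|\E\,\zeta|$. This proves the upper estimate.

Suppose that $\Gamma_n\rho_n\to0$ along a subsequence. By the inequalities of Markov and Kolmogorov, $A^n\to0$ and $P^n\to1$ uniformly in probability, and hence almost surely along a further subsequence. By \eqref{eq:cheb} also $\nu^n\to0$. Theorem~\ref{thm:main} shows that $X^n$ converges to the constant $1$ in almost every environment, and therefore under the annealed law. This contradicts the assumption.
\end{proof}

\appendix
\section{Stability of the measure Riccati equations}

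\begin{lemma}\label{lem:gron}
\begin{enumerate}[(i)]
\item Let $H$ be a finite measure on $(s_0,t]$ and let $f\ge0$ be bounded and measurable. If $f(s)\le a+\int_{(s,t]}f\,dH$ on $[s_0,t]$, then $f\le ae^{H((s_0,t])}$.
\item If \eqref{eq:ric} has an interior solution, then it has no other solution on the same interval with the same terminal value.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), iterate the inequality. The set $\{s<r_1<\dots<r_k\le t\}$ has product measure at most $H((s_0,t])^k/k!$, even if $H$ has atoms. For (ii), apply (i) to the distance between two solutions. This is possible because \eqref{eq:lip} requires only one of its arguments to lie in a compact subset of $D^\circ$.
\end{proof}

\begin{proposition}\label{prop:stab}
Suppose that the characteristics converge uniformly, and fix $T$ and $L$.
\begin{enumerate}[(i)]
\item $\psi^n_I(\la)$ is bounded uniformly in $n$, $I\subset(0,T]$ and $|\la|\le L$. For every $\eps>0$ there is a partition such that $|\psi^n_I(\la)-\la|\le\eps$ for large $n$, $|\la|\le L$ and $I$ in an open cell.
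\item There is a partition $\Pi$ such that, for $I$ in an open cell, $\psi^n_I(\one)\in[\frac12,2]^d$ for large $n$, and $\psi^n_I$ converges uniformly in $I$ and locally uniformly on $D^\circ$. For every $r$, $\psi^n_{\{r\}}$ converges locally uniformly on $D$.
\item If $\la\in D$ and $w(s)=\lim_n\psi^n_{s,t}(\la)$ exists on $[s_0,t]$, then $w$ solves \eqref{eq:ric}.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:part} there are partitions $\Pi_\eps$ with $|P^n(I)-\one|+A^n(I)\le\eps$ for large $n$ and $I$ in an open cell. Let $\Pi=\Pi_{\eps_1}$ with $\eps_1$ small. Backward induction over the generations in \eqref{eq:ricn}, using \eqref{eq:bd}, gives $\psi^n_I(\one)\in[\frac12,2]^d$ on open cells. At points, $\psi^n_r(\one)$ is bounded by \eqref{eq:bd}. Composition and \eqref{eq:hom} give the first claim in (i). The second follows from \eqref{eq:ricn} and \eqref{eq:bd} on the cells of $\Pi_\eps$, after rescaling $\eps$.

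By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:Rconv}
R^n(I,\la)\to\int_IR(r,\la)\,A(dr)\qquad\text{uniformly in }I\subset(0,T].
\end{equation}
By \eqref{eq:mod} and \eqref{eq:tight} this holds locally uniformly in $\la\in D$. Taking $I=\{r\}$ proves the last claim in (ii).

Write $\Phi^nw(s)$ for the sum in \eqref{eq:ricn} with $w(r)$ in place of $\psi^n_{r,t}(\la)$, and $\Phi w(s)$ for the integral in \eqref{eq:ric}. Let $w^n=\psi^n_{\cdot,t}(\la)$. We claim that
\begin{equation}\label{eq:Phi}
\Phi^nw^{n'}(s)-\Phi w^{n'}(s)\to0\qquad\text{as }n,n'\to\infty,
\end{equation}
uniformly in $s\le t\le T$ and $|\la|\le L$.

For each cell $J$ of $\Pi_\eps$, the functions $w^{n'}(r)$, $P^n((s,r))$ and $P((s,r))$ oscillate by at most $K\eps$ on $J\cap(s,t]$. Freeze them at one point of this set. By \eqref{eq:bd} and \eqref{eq:mod}, the total error is at most
\[
KM\eps+K\sum_i(\nu^n_i+\nu_i)((0,T],|y|>M).
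\]
The frozen expressions have a bounded number of terms, and their difference tends to $0$ uniformly by \eqref{eq:Rconv}. Letting $n,n'\to\infty$, then $\eps\to0$ and then $M\to\infty$ proves \eqref{eq:Phi}.

Now let $(s,t]$ lie in an open cell of $\Pi$, and let $\la$ lie in a compact subset of $D^\circ$. By \eqref{eq:hom} the functions $w^n$ stay in a fixed compact subset of $D^\circ$ on $[s,t]$. From \eqref{eq:ricn}, \eqref{eq:Phi} and \eqref{eq:lip} we obtain
\[
|w^n(s)-w^{n'}(s)|\le o(1)+K\int_{(s,t]}|w^n-w^{n'}|\,dA^n,
\]
with a uniform $o(1)$. Lemma~\ref{lem:gron}(i) shows that $w^n$ is uniformly Cauchy, which completes (ii).

For (iii), take $n'=n$ in \eqref{eq:Phi} and note that $\Phi w^n\to\Phi w$ by dominated convergence.
\end{proof}

\end{document}
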